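\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cU}{\mathcal U}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Convex domains of finite type in Banach spaces]
{Characterization of convex domains of finite type in Banach spaces
by their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\sl Let $\Omega$ be a domain in a complex Banach space with an
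automorphism orbit accumulating at a convex boundary point of finite
type. We prove that $\Omega$ is biholomorphic to $\{\re w>P(z)\}$ for
a self-similar convex polynomial $P$, and that all such models occur.
If $\Omega$ is bounded, convex and everywhere of finite type, then it
is biholomorphic to a polynomial ellipsoid. Type two gives the Hilbert
ball. The main tool is a rigidity theorem for convex models which,
applied in ultraproducts, makes the scaling sequence converge in norm.
\end{quote}

\section{Introduction}

By the theorem of Wong [WON] and Rosay [ROS], the ball is the only
bounded domain in $\CC^n$ with an automorphism orbit accumulating at a
strongly pseudoconvex boundary point. For convex points of finite type
in $\CC^n$, Kim [KIM] and Gaussier [GAU] showed that the domain is
biholomorphic to a polynomial model. Bedford and Pinchuk [BP] proved
that a smoothly bounded convex domain of finite type with non-compact
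automorphism group is biholomorphic to a polynomial ellipsoid; see
Zimmer [ZIM] for a further development.

Kim and Krantz [KK] established the Wong--Rosay theorem for bounded
convex domains in a separable Hilbert space. Byun, Gaussier and Kim
[BGK] removed the boundedness assumption, and Kim and Ma [KM1], [KM2]
removed convexity. These results all require strong pseudoconvexity.
The passage to weakly pseudoconvex points is left open in the closing
sections of both [KK] and [KM1].

Here we settle the case of convex points of finite type, in every
Banach space and for every type. Two difficulties are absent from the
strongly pseudoconvex case. First, the limit model is not known in
advance, and the scaled boundaries range over a non-compact set of
polynomials. Second, the boundary regularity of automorphisms used in
[BP] is not available. There is also a new phenomenon: already in a
separable Hilbert space, the domain need not be biholomorphic to any
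weighted homogeneous model (Example~\ref{ex:shift}).

Several ideas are adapted from finite dimensions. The scaling method is
due to Pinchuk and to Frankel [FRA]. Our support functions are modeled
on those of Diederich and Forn{\ae}ss [DF]. Localization by
plurisubharmonic peak functions comes from [SIB], [BER], [BGK], and the
distance estimates follow the pattern of [FR] and [ZIM]. The link
between a second parabolic vector field and balanced polynomials appears
in [BP] and [KMZ]. We prove the versions that we need.

\section{Preliminaries}

\subsection{Smoothness and the Kobayashi distance}

Banach spaces are complex. Smoothness is meant in the Fr\'echet sense,
with derivatives continuous in norm, as is needed for the uniform
Taylor expansions in [KK, \S6.1]. A biholomorphism has a holomorphic
inverse by definition. For a holomorphic vector field $Y$ we write
$Yg=\partial g(z)Y(z)$ and $\overline Yg=\bar\partial g(z)Y(z)$. The
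Levi form of $g$ is $L_g(z;y,v)=\partial_y\bar\partial_vg(z)$.

We denote by $\kappa$ the Kobayashi metric of the domain at hand and by
$k$ its integrated distance. On $\HH=\{\re\zeta>0\}$ the metric is
$|d\zeta|/(2\re\zeta)$. The symbols $\lesssim$ and $\asymp$ denote
inequalities up to positive constant factors.

\subsection{Convex points of finite type}

\begin{definition}
Let $\Omega$ be a domain in a Banach space $X$ and let $m\ge2$. A point
$p\in\partial\Omega$ is a \emph{convex point of type at most $m$} if,
in some holomorphic coordinates near $p$, the domain is convex near $p$
and has a $C^m$ defining function $\rho$ such that, for some $c>0$,
\begin{equation}\label{type}
\sum_{n=2}^m\max_\theta
\bigl|d^n\rho(p)(e^{i\theta}v,\dots,e^{i\theta}v)\bigr|\ge c
\end{equation}
for all unit vectors $v\in T_p=\ker\partial\rho(p)$.
\end{definition}

The condition is open in $p$. By Taylor's formula it says that
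$\max_{|\zeta|\le1}|\rho(p+\zeta v)|\gtrsim\|v\|^m$ for small
$v\in T_p$, so it does not depend on $\rho$. For smooth convex domains
in $\CC^n$ it is the usual finite type condition [MCN]. A $C^2$
strongly pseudoconvex point becomes strongly convex after a quadratic
change of coordinates, so it is a convex point of type at most two.

\subsection{Model polynomials}

Let $P$ be a continuous real polynomial of degree at most $m$ on a
Banach space $Z$, with $P(0)=0$. Write $P=\sum P_{\alpha\beta}$, where
$P_{\alpha\beta}(\zeta z)=\zeta^\alpha\bar\zeta^\beta P_{\alpha\beta}(z)$,
and let $P_{(n)}$ be the homogeneous part of degree $n$. Put
\[
|P|=\sum|P_{\alpha\beta}|,\qquad h_P=2\sum P_{\alpha0},\qquad
P^\circ=P-\re h_P .
\]
Thus $P^\circ$ has no pluriharmonic terms. For any function $g$, let
$\wt g(z)$ be the mean of $g(e^{i\theta}z)$ over $\theta$.

\begin{definition}
$P$ is a \emph{model polynomial} if it is convex and non-negative and
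$\{\wt P\le1\}$ is bounded. Its \emph{model domain} is
\[
D_P=\{(w,z)\in\CC\times Z:\ u(w,z)>0\},\qquad u(w,z)=\re w-P(z),
\]
with base point $o=(1,0)$. We call $P$ \emph{self-similar} if
$P\circ A=aP$ for a linear automorphism $A$ of $Z$ and some $0<a<1$. We
call $P$ \emph{balanced} if $Z$ is a finite direct sum of closed
subspaces $W_1,W_2,\dots$ and
\[
P\Bigl(\sum e^{\tau/l}z_l\Bigr)=e^{2\re\tau}P\Bigl(\sum z_l\Bigr)
\qquad(\tau\in\CC,\ z_l\in W_l).
\]
In that case $\{|w|^2+P(z)<1\}$ is called a \emph{polynomial ellipsoid}.
\end{definition}

\begin{lemma}\label{one}
There is $\gamma>0$ such that, with
$H_P=\gamma\sum(2i)^\alpha P_{\alpha0}$, every convex $P\ge0$ as above
satisfies
$\wt P(z)\asymp|P|(z)\asymp P(z/2)+\re H_P(z)$.
All constants depend only on $m$.
\end{lemma}

\begin{proof}
We may assume $Z=\CC$, $z=1$ and $|P|(1)=1$. These polynomials form a
compact set, on which $\wt P(1)>0$. If $P(1/2)=0$, then $P$ vanishes on
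$[0,1/2]$, hence on $\RR$, and by convexity
$P=\sum c_\alpha(\im\zeta)^\alpha$. Then
$\sum(2i)^\alpha P_{\alpha0}(1)=\sum c_\alpha=P(i)>0$. By compactness,
every sufficiently small $\gamma$ works.
\end{proof}

For a model polynomial it follows that
\begin{equation}\label{basic}
P+\re H_P\gtrsim\wt P\gtrsim|H_P|,\qquad
t^2\wt P(z)\lesssim\wt P(tz)\lesssim t^m\wt P(z)\quad(t\ge1).
\end{equation}
Put $P^z(v)=P(z+v)-P(z)-dP(z)v$. The inequalities
$2P(v/2)\le P(z+v)+P(-z)$ and $2P(z+v)\le P(2z)+P(2v)$ give
\begin{equation}\label{engulf}
\wt{P^z}(v)+\wt P(z)\asymp\wt P(v)+\wt P(z).
\end{equation}
In particular $P^z$ is a model polynomial. Let $\deg v$ be the degree
of $\zeta\mapsto P(\zeta v)$, with $\deg0=0$. It is even, and positive
for $v\ne0$. By convexity, $Z_{\le n}=\{v:\deg v\le n\}$ is a closed
complex subspace.

\begin{lemma}\label{poly}
Let $P$ be a model polynomial on $Z$.
\begin{itemize}
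\item[(a)] $Z$ is reflexive.
\item[(b)] A holomorphic disc $\phi$ in $Z$ with $P\circ\phi$ harmonic
is constant.
\item[(c)] If $\deg v=n>0$, then
$P(z+\zeta v)=P_{(n)}(\zeta v)+R(z,\zeta)+O(|\zeta|^{n-2})$ as
$\zeta\to\infty$, where $R$ is homogeneous of degree $n-1$ in $\zeta$
and real affine in $z$. Consequently the linear functional
\[
\lambda_v(y)=\lim_{t\to\infty}\frac{t^{2-n}}{2\pi}
\int_0^{2\pi}L_P(z+te^{i\theta}v;y,v)\,d\theta
\]
is independent of $z$, and $\lambda_v(v)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use the equivalent norm with unit ball $\{\wt P\le1\}$. If
$\|z_j\pm v_j\|\le1$ and $\|z_j\|\to1$, then the convex polynomials
$t\mapsto\wt P(z_j+tv_j)$ tend to $1$ locally uniformly on $\RR$. As
$\{\wt P\le2\}$ is bounded, $v_j\to0$. The norm is thus uniformly
convex, and the Milman--Pettis theorem applies.

(b) Recentering $P$, assume $\phi(0)=0$. The minimum principle gives
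$P\circ\phi=0$. By \eqref{basic} it then gives $\re H_P\circ\phi=0$, so
$\wt P\circ\phi=0$.

(c) Since $0\le2P(z+\zeta v)\le P(2z)+P(2\zeta v)$, the degree in
$\zeta$ is at most $n$, and the part of degree $n$ is a bounded, hence
constant, polynomial in $z$. Therefore
$R(z,\zeta)=\lim t^{1-n}[P(z+t\zeta v)-t^nP_{(n)}(\zeta v)]$ is convex
in $z$. So is $-R(z,\zeta)=R(z,-\zeta)$. Finally,
$L_P(z+\zeta v;y,v)=\partial_y\partial_{\bar\zeta}P(z+\zeta v)$, and
$\lambda_v(v)=(n/2)^2\wt P_{(n)}(v)>0$.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
Let $\Omega$ be a domain in a complex Banach space. Assume that
\begin{itemize}
\item[(1)] $p\in\partial\Omega$ is a convex point of type at most $m$,
and
\item[(2)] $f_j(q)\to p$ for some $q\in\Omega$ and $f_j\in\Aut(\Omega)$.
\end{itemize}
Then $\Omega$ is biholomorphic to $D_P$ for a self-similar model
polynomial $P$ of degree at most $m$. Conversely, every such $D_P$
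satisfies {\rm(1)} and {\rm(2)} with $p=0$.
\end{theorem}

The domain need not be bounded or globally convex, and the space need
not be separable. When $m=2$, $P^\circ$ is the square of an equivalent
Hilbert norm, and the Cayley transform takes $D_{P^\circ}$ to a Hilbert
ball. This case contains the theorems of [KK], [BGK] and [KM1].

A global hypothesis yields the Bedford--Pinchuk theorem in every Banach
space.

\begin{theorem}\label{global}
Let $\Omega$ be a bounded convex domain in a complex Banach space, all
of whose boundary points are convex points of finite type. If an
automorphism orbit accumulates at a boundary point, then $\Omega$ is
biholomorphic to a polynomial ellipsoid. Conversely, every polynomial
ellipsoid has these properties.
\end{theorem}

No uniformity along the boundary is assumed here. An orbit can approach
the boundary without an evident accumulation point, since the boundary
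is not compact. Under uniform hypotheses that case is covered as well.

\begin{corollary}\label{uniform}
Let $\Omega=\{\rho<0\}$ be bounded, where $\rho$ is convex and
$C^{m+1}$, with bounded derivatives, on an $\epsilon$-neighborhood of
$\Omega$. Suppose that \eqref{type} holds on $\partial\Omega$ with a
single constant $c$. Then either every automorphism orbit has positive
distance from $\partial\Omega$, or $\Omega$ is biholomorphic to a
polynomial ellipsoid.
\end{corollary}

\section{Localization}

Fix a convex point $p$ of type at most $m$ and a point $q\in\Omega$.
Choose local coordinates $(w,z)\in\CC\times T_p$ with $p=0$ and
\[
\rho=\psi(\im w,z)-\re w,
\]
where $\psi$ is convex and $C^m$, $\psi(0)=0$ and $d\psi(0)=0$. Put
$e=(1,0)$, $\delta=-\rho$ and $\pi x=x-\delta(x)e\in\partial\Omega$.
For $\xi\in\partial\Omega$ near $p$ and small $v\in T_\xi$, put
$\rho_\xi(v)=\rho(\xi+v)$. Let $\Pi_\xi$ be the Taylor polynomial of
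$\rho_\xi$ of degree $m$.

By \eqref{type}, $|\Pi_\xi|(v)\gtrsim\|v\|^m$ for $\|v\|\le1$, whereas
$\rho_\xi(v)-\Pi_\xi(v)=o(\|v\|^m)$ as $(\xi,v)\to(p,0)$. Hence all
limits of the polynomials $\zeta\mapsto\Pi_\xi(\zeta v)/|\Pi_\xi|(v)$
are convex and non-negative. Lemma~\ref{one} now gives, for $(\xi,v)$
near $(p,0)$,
\begin{equation}\label{taylor}
\|v\|^m\lesssim\wt\rho_\xi(v)\asymp|\Pi_\xi|(v)\asymp
\rho_\xi(v/2)+\re H_{\Pi_\xi}(v).
\end{equation}

\begin{lemma}\label{support}
There are a ball $U$ about $p$ and holomorphic functions $\sigma_\xi$
on $U$, for $\xi\in\partial\Omega\cap U$, such that for
$y=\xi+\omega e+v\in\Omega\cap U$ with $v\in T_\xi$,
\[
\re\sigma_\xi(y)\gtrsim\delta(y)+\|y-\xi\|^m,\qquad
|\sigma_\xi(y)|\asymp|\omega|+\wt\rho_\xi(v).
\]
\end{lemma}

\begin{proof}
Put $\ell=-2\partial\rho(\xi)(y-\xi)$, so that $|\ell|\asymp|\omega|$.
The function $r(x)=\rho(\xi+x)-d\rho(\xi)x$ is convex, and therefore
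\[
\re\ell=\delta(y)+r(\omega e+v)\ge\delta(y)+2\rho_\xi(v/2)-C|\omega|^2 .
\]
Put $\tau=\ell+H_{\Pi_\xi}(v)$. By \eqref{taylor},
$\re\tau\ge\delta(y)+c\wt\rho_\xi(v)-C|\omega|^2$ and
$|\omega|\lesssim|\tau|+\wt\rho_\xi(v)$. For $K$ large and then $U$
small,
\[
\re\tau+K|\tau|^2\ge\delta(y)+\tfrac c2\wt\rho_\xi(v)+|\omega|^2 .
\]
The function $\sigma_\xi=\tau/(1+K\tau)$ has the required properties.
\end{proof}

\begin{lemma}\label{attract}
There is a ball $U_1\subset U$ about $p$ such that every holomorphic
map $\phi$ from the unit disc to $\Omega$ with $\phi(0)\in U_1$ sends
$\{|\zeta|\le1/2\}$ into $U$.
\end{lemma}

\begin{proof}
Let $2r_0$ be the radius of $U$. Choose $c>0$ with $\re\sigma_p>2c$ on
$\Omega\cap U\cap\{\|y\|\ge r_0\}$. Choose $r>0$ with $|\sigma_p|<c/2$
for $\|y\|\le2r$, and then $\epsilon>0$ with
$\epsilon\log(r/2r_0)>-c/2$. On $\Omega\cap U$ put
\[
\varphi=\max(-\re\sigma_p,-c),\qquad
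\chi_0=\epsilon\log(\|y\|/2r_0)-\re\sigma_p .
\]
Let $\chi=\chi_0$ for $\|y\|<2r$ and $\chi=\max(\chi_0,-c)$ for
$\|y\|>r$. Extended by $-c$, both $\varphi$ and $\chi$ are negative
plurisubharmonic functions on $\Omega$. Each of $\varphi(y)\to0$ and
$\chi(y)\to-\infty$ is equivalent to $y\to p$.

If $\phi_j(0)\to p$, the sub-mean inequality for $\varphi\circ\phi_j$
shows that $\phi_j\to p$ in measure on $|\zeta|=3/4$. Then
$\chi\circ\phi_j\to-\infty$ uniformly on $|\zeta|\le1/2$.
\end{proof}

\begin{lemma}\label{dist}
There is a ball $V$ about $p$ such that the following hold for
$x,y\in\Omega\cap V$.
\begin{itemize}
\item[(a)] Every path in $\Omega\cap V$ from $x$ to $y$ has length at
least
\[
\frac12\log\frac{\delta(x)+|\sigma_{\pi x}(y)|}{\delta(x)}-C
\ \ge\ \frac12\log\frac{\|x-y\|^m}{\delta(x)}-C'.
\]
\item[(b)] $\displaystyle k(x,y)\le
\log\frac{\|x-y\|+\delta(x)+\delta(y)}{\sqrt{\delta(x)\delta(y)}}+C$.
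\item[(c)] $k(q,x)=-\frac12\log\delta(x)+O(1)$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(d)] For every neighborhood $N$ of $p$ there are a neighborhood
$N'$ of $p$ and a constant $C$ such that
$k(x,y)\ge k(x,q)+k(q,y)-C$ for $x\in\Omega\cap N'$ and
$y\in\Omega\setminus N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{attract}, $\kappa\ge|d\sigma_\xi|/(4|\sigma_\xi|)$ on
$\Omega\cap U_1$. Taking $\xi=\pi y$, we find that
$k(y,\Omega\setminus U_1)\ge-\frac14\log\delta(y)-C$ for $y$ in a
smaller ball. So a holomorphic disc centered at $y$ sends
$|\zeta|<1-C\sqrt{\delta(y)}$ into $U_1$. Since
$\delta\lesssim|\sigma_\xi|$, this improves the estimate to
\[
\kappa\ge\bigl(1-C|\sigma_\xi|^{1/2}\bigr)_+\,
\frac{|d\sigma_\xi|}{2|\sigma_\xi|}.
\]
Integrate with $\xi=\pi x$, noting that $|\sigma_\xi(x)|\asymp\delta(x)$.

(b) The set $\Omega\cap(\pi x+\CC e)$ contains a disc of fixed radius
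with $\pi x$ on its boundary, and $e$ points into it non-tangentially.
Hence $k(x,x+te)\le\frac12\log(1+t/\delta(x))+C$ for small $t>0$. For
$t=C(\|x-y\|+\delta(x)+\delta(y))$ the distance $k(x+te,y+te)$ is
bounded, and (b) follows.

(c) The upper bound follows from (b). For the lower bound, apply (a) to
a path from $x$ to $q$ up to its exit from a fixed small ball. Then
shrink $V$.

(d) Let $N\cap V$ contain the ball of radius $4r$, and let $N'$ be the
ball of radius $r$. Let $y'$ be the first point of norm $3r$ on a path
from $x$ to $y$. Split the part from $x$ to $y'$ at a point of norm
$2r$. By (a) and (c) this part has length at least $k(x,q)+k(q,y')-C$.
The rest has length at least $k(y',y)$.
\end{proof}

\section{The Scaling Process}

\subsection{Estimates in a model domain}

The function $u$ on $D_P$ is the infimum of the real parts of the
affine functions
\begin{equation}\label{affine}
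\ell_{z_0}(w,z)=w-P(z_0)-2\partial P(z_0)(z-z_0),\qquad z_0\in Z.
\end{equation}
Hence $\frac12\log u$ is $1$-Lipschitz for $k$, and
$k(y,y+(t,0))=\frac12\log(1+t/u(y))$ for $t>0$. The function
$\sigma=w+H_P(z)$ satisfies $\re\sigma\ge u+c\wt P$, so
\begin{equation}\label{growth}
|w|+\wt P(z)\lesssim|\sigma(w,z)|\le e^{2k(o,(w,z))}.
\end{equation}
In the opposite direction,
\begin{equation}\label{near}
|w|+\wt P(z)\lesssim R\lesssim u(w,z)\ \Longrightarrow\
k((w,z),(R,0))\le C .
\end{equation}
Indeed, dividing $w$ and $P$ by $R$ reduces this to $R=1$. In the norm
with unit ball $\{\wt P\le1\}$, the concave function $u$ is Lipschitz
on bounded sets, with constants depending only on $m$. So $D_P$
contains a neighborhood of fixed size of the segment from $o$ to
$(w,z)$. For the same reason, the distance in \eqref{near} tends to
zero when $|w-R|+\wt P(z)=o(R)$.

\subsection{Charts and their limits}

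For $x\in\Omega$ near $p$ and $\xi=\pi x$, let $Z_x$ be $T_\xi$ with
the norm whose unit ball is $\{\wt\rho_\xi\le\delta(x)\}$. Define
\[
A_x(\xi+\delta(x)we+v)=(w,v)\in\CC\times Z_x,\qquad
P_x=\Pi_\xi/\delta(x).
\]
For a point $x=(w_0,z_0)$ of a model domain $D_P$, put
$P_x=P^{z_0}/u(x)$. Let $Z_x$ be $Z$ with unit ball $\{\wt P_x\le1\}$,
and let
\[
A_x(w,z)=\bigl((\ell_{z_0}(w,z)-i\im w_0)/u(x),\,z-z_0\bigr).
\]
This maps $D_P$ onto $D_{P_x}$. In both cases $A_x(x)=o$.

Fix a free ultrafilter $\cU$ on the positive integers. ``Almost all''
refers to $\cU$. The ultraproduct $Z_*$ of Banach spaces $Z_j$ is the
space of bounded sequences $(v_j)$, $v_j\in Z_j$, with seminorm
$\lim_\cU\|v_j\|$, modulo its null space; see [HEI].

\begin{lemma}\label{limit}
Let $x_j\to p$, and let $Z_*$ be the ultraproduct of the $Z_{x_j}$.
Then $P_*((v_j))=\lim_\cU P_{x_j}(v_j)$ is a model polynomial of degree
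at most $m$, and the following hold.
\begin{itemize}
\item[(a)] If $k(x_j,y_j)\le K$, then $A_{x_j}y_j$ is defined and
bounded for large $j$. Its class $(w,z)$ lies in $D_{P_*}$, with
\[
|w|+\wt P_*(z)\lesssim e^{2K},\qquad
u(w,z)=\lim\nolimits_\cU\delta(y_j)/\delta(x_j).
\]
\item[(b)] If $(a_j)$ represents a point of $D_{P_*}$, then there are
$r,K>0$ such that $A_{x_j}^{-1}$ maps the ball $B(a_j,r)$ into
$\{y\in\Omega:k(x_j,y)\le K\}$ for almost all $j$.
\end{itemize}
The same is true for any sequence $x_j$ in a model domain, with $u$ in
place of $\delta$.
\end{lemma}

\begin{proof}
By \eqref{taylor}, on a bounded subset of $Z_x$ the polynomial $P_x$ is
bounded and $\|v\|_X^m\lesssim\delta(x)$. Thus, uniformly on bounded
sets as $x\to p$,
\[
P_x=\frac{\rho_\xi}{\delta(x)}+o(1),\qquad
\frac{\delta(A_x^{-1}(w,v))}{\delta(x)}=\re w-P_x(v)+o(1).
\]
Hence $P_*$ is convex and non-negative, and $\{\wt P_*\le1\}$ is the
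unit ball.

In (a), Lemma~\ref{dist}(a) shows that paths of bounded length from
$x_j$ stay in $V$, and that
$|\sigma_{\pi x_j}(y_j)|\lesssim e^{2K}\delta(x_j)$. Now use
Lemma~\ref{support}. The limit of $\delta(y_j)/\delta(x_j)$ is positive
by Lemma~\ref{dist}(c).

In (b), $u$ is bounded below by a positive constant on a neighborhood
of fixed size of the segment from $o$ to the given point. So, for
almost all $j$, the scaled domain contains a neighborhood of fixed size
of the segment $[o,a_j]$.

For model domains use \eqref{growth} and the Lipschitz property of
$\log u$ in place of Lemma~\ref{dist}.
\end{proof}

We call $P_*$ the \emph{limit polynomial} at $(x_j)$. Suppose that
$(x_j)$ and $(x'_j)$ are two sequences as in the lemma, possibly in
different domains, and that $g_j$ are biholomorphisms between these
domains with $k(g_jx_j,x'_j)$ bounded. By (a) and (b), the maps
$A_{x'_j}g_jA_{x_j}^{-1}$ are uniformly bounded on the balls
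$B(a_j,r)$. The Cauchy estimates show that they induce a holomorphic
map $G:D_{P_*}\to D_{P'_*}$, whose derivatives are induced by theirs.
The same applies to the inverses, so $G$ is biholomorphic. We call $G$
the \emph{transition map}.

\subsection{Tangential sequences}

For small $s\ge0$ and $t>0$, put
$x_{s,t}=(\psi(s,0)+t+is,0)\in\Omega$. Then $\delta(x_{s,t})=t$.

\begin{lemma}\label{tangential}
If $t_j\to0$ and $s_j^2\le t_j$, then the limit polynomials at
$(x_{s_j,t_j})$ and $(x_{0,t_j})$ differ by a linear isomorphism.
\end{lemma}

\begin{proof}
Let $P_*$ on $Z_*$ be the second of these polynomials. The functions
$\chi_j(s,v)=\psi(\sqrt{t_j}\,s,v)/t_j$ on $\RR\times Z_{x_{0,t_j}}$
are convex and non-negative, and
$2\chi_j(s,v)\le\chi_j(2s,0)+\chi_j(0,2v)$. So they are uniformly
bounded, hence uniformly Lipschitz, on bounded sets. Also
$\partial_s^2\chi_j$ tends to a constant, uniformly on bounded sets.
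Their limit on $\RR\times Z_*$ therefore has the form
\[
\chi(s,v)=P_*(v)+s\beta(v)+c_0s^2,\qquad\beta(0)=0 .
\]
This is convex in $v$ for every real $s$, so $\beta$ is real linear.

The complex tangent space at $\xi_j=\pi x_{s_j,t_j}$ is a graph
$\{v+\lambda_j(v)e\}$ over $T_p$, with $|\lambda_j(v)|\lesssim s_j\|v\|_X$.
Let $(v_j)$ represent $v\in Z_*$. Put $s'_j=s_j/\sqrt{t_j}\le1$ and
$\tau_j=\im\lambda_j(v_j)/\sqrt{t_j}$, so that $\tau_j\to0$. Then
\[
\frac{\rho_{\xi_j}(v_j+\lambda_j(v_j)e)}{t_j}
=\chi_j(s'_j+\tau_j,v_j)-\chi_j(s'_j,0)-d\chi_j(s'_j,0)(\tau_j,v_j).
\]
Derivatives of convex functions of one variable converge where the
limit is differentiable. Hence the right side tends to $P_*(v)$. Taking
circular means, we see that the maps $v\mapsto v+\lambda_j(v)e$ induce
an isometry of the ultraproducts, which identifies the two polynomials.
\end{proof}

\section{Mappings between Model Domains}

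In this section $m$ is a common bound for the degrees of the
polynomials involved.

\subsection{Mappings that fix infinity}

We use the Julia--Wolff theorem in the following form: if $g$ is
holomorphic on $\HH$ with $\re g\ge0$, then $g(t)/t$ has a limit
$a\in[0,\infty)$ as $t\to+\infty$, and $\re g(\zeta)\ge a\re\zeta$.

\begin{lemma}\label{julia}
Let $\phi=(\phi_0,\phi_1):\HH\to D_P$ be holomorphic, and let
$a=\lim\phi_0(t)/t$. Then $u(\phi(\zeta))\ge a\re\zeta$. If $a>0$, then
$k(\phi(t),(at,0))\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
We have $\wt P(\phi_1(t))\lesssim|\sigma(\phi(t))|=O(t)$, so
$\|\phi_1(t)\|=O(\sqrt t)$. Thus $\ell_{z_0}(\phi(t))/t\to a$ for every
function \eqref{affine}, which gives the first assertion. By
\eqref{basic}, for all complex $\mu$ near $1$,
\begin{equation}\label{mu}
\re\bigl(\phi_0-a\zeta+\mu H_P(\phi_1)\bigr)\gtrsim\wt P(\phi_1).
\end{equation}
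So $\mu\lim H_P(\phi_1(t))/t$ exists and is real for all these $\mu$,
and the limit must be zero. Hence $\wt P(\phi_1(t))=o(t)$.
\end{proof}

Applying the lemma to $\phi(\zeta)=y+(\zeta,0)$ gives
\begin{equation}\label{busemann}
\tfrac12\log u(y)=\lim_{R\to\infty}
\bigl[\tfrac12\log R-k(y,(R,0))\bigr].
\end{equation}
We say that a biholomorphism $G:D_P\to D_{P'}$ \emph{fixes infinity} if
$\limsup_{t\to\infty}u(G(t,0))/t>0$.

\begin{proposition}\label{rigid}
If $G:D_P\to D_{P'}$ fixes infinity, then
\[
G(w,z)=(aw+h(z),Az+b),\qquad P'(Az+b)=aP(z)+\re h(z),
\]
where $a>0$, $h$ is holomorphic and $A$ is a linear isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{julia}, $k(G(t,0),(at,0))\to0$ for some $a>0$. By
\eqref{busemann}, $u\circ G=au$. Writing $G=(G_0,G_1)$, we see that
$P'(G_1(w,z))$ is harmonic in $w$. By Lemma~\ref{poly}(b),
$G_1=\Phi(z)$. Hence $G_0=aw+h(z)$ and $P'\circ\Phi=aP+\re h$. The same
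applies to $G^{-1}$, so $\Phi$ is biholomorphic. We must show that
$\Phi$ is affine.

Let $\deg v=n>0$, and expand
$\Phi(z+\zeta v+\eta y)=\sum c_{\alpha\beta}\zeta^\alpha\eta^\beta$.
The mean of $\re h$ on the torus $|\zeta|=s$, $|\eta|=s^{n/m}$ does not
depend on $s$. So the mean of $P'\circ\Phi$ there is $O(s^n)$ as
$s\to\infty$. For $(\alpha,\beta)\ne(0,0)$, apply Jensen's inequality
with the probability density
$1+\cos(\alpha\arg\zeta+\beta\arg\eta-\theta)\le2$. Since $P'\ge0$, we
obtain
\[
P'\bigl(c_{00}+\tfrac12e^{i\theta}s^{\alpha+\beta n/m}c_{\alpha\beta}\bigr)
=O(s^n).
\]
By Lemma~\ref{poly}(c), $(\alpha+\beta n/m)\deg c_{\alpha\beta}\le n$.
Using $c_{10}$ and $c_{11}$, and also $\Phi^{-1}$, we get
\begin{equation}\label{degrees}
\deg\bigl(d\Phi(z)v\bigr)=\deg v,\qquad
\deg\bigl(d^2\Phi(z)(v,y)\bigr)<\deg v .
\end{equation}

We prove by induction on $\deg v$ that $d^2\Phi(z)(v,y)=0$ for all
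$z,y$. Suppose that this is known for degrees less than $n$, and let
$0<\deg v<n$. Then $v'=d\Phi(z)v$ is independent of $z$, and $d\Phi$ is
constant along lines in the direction $v$. Taking Levi forms,
\[
L_{P'}(\Phi(z)+\zeta v';d\Phi(z)y,v')=aL_P(z+\zeta v;y,v).
\]
Hence $\lambda_{v'}\circ d\Phi(z)=a\lambda_v$, and $\lambda_{v'}$
annihilates all values of $d^2\Phi$. By \eqref{degrees}, every non-zero
$v'$ of degree less than $n$ arises in this way. As
$\lambda_{v'}(v')>0$, no non-zero value of $d^2\Phi$ has degree less
than $n$. By \eqref{degrees} again, $d^2\Phi(z)(v,y)=0$ when $\deg v=n$.
\end{proof}

\subsection{Euler fields}

An \emph{Euler field} of $P$ is a continuous complex affine vector
field $Y(z)=Ez+b$ such that the complex-valued function $YP-P$ is
pluriharmonic. This notion is invariant under affine isomorphisms,
positive multiples, and addition of pluriharmonic terms to $P$. We
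write $Q=L_P(0;\cdot,\cdot)$.

\begin{lemma}\label{euler}
Let $Y=Ez+b$ be an Euler field of a model polynomial $P$.
\begin{itemize}
\item[(a)] $Z=\bigoplus_{l\le m/2}W_l$, where $W_l=\ker(E-1/l)$. In
particular $Y$ has a unique zero $z_0$, called its \emph{center}.
\item[(b)] $(P^{z_0})^\circ$ is a balanced model polynomial, and $D_P$
is biholomorphic to the corresponding polynomial ellipsoid.
\item[(c)] Suppose $z_0=0$. Then $W_1\subset Z_{\le2}$, and
$Q(y,\cdot)=0$ for $y\in W_l$, $l\ge2$. If $v$ is the center of any
Euler field of $P$ and $Q(v,v)=0$, then $v=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The complex time $\tau$ flow of $Y$ multiplies $P$ by
$e^{2\re\tau}$, modulo pluriharmonic functions. Compare the means over
large circles in $\CC v$, using Lemma~\ref{poly}(c). We find that
$e^{\tau E}$ preserves $Z_{\le n}$ and multiplies $\wt P_{(n)}$ on it
by $e^{2\re\tau}$. For even $n\ge2$, the $n$th root of $\wt P_{(n)}$ is
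a continuous seminorm on $Z_{\le n}$ with kernel $Z_{\le n-2}$. The
entire curve $e^{\tau(E-2/n)}v$ is bounded in this seminorm. By
Liouville's theorem, $(E-2/n)Z_{\le n}\subset Z_{\le n-2}$. Thus
$\prod_l(E-1/l)=0$.

(b) Assume $z_0=0$. Then $EP^\circ-P^\circ$ is pluriharmonic and has no
pluriharmonic terms, so it vanishes. Hence
$P^\circ(e^{\tau E}z)=e^{2\re\tau}P^\circ(z)$, and the same holds for
$\wt P$. Since $|h_P|\lesssim\wt P$, Liouville's theorem gives
$h_P(e^{\tau E}z)=e^{2\tau}h_P(z)$. Therefore
$P^\circ=\frac12(P+P\circ e^{i\pi E/2})$ is a model polynomial. The
shear $(w-h_P(z),z)$ maps $D_P$ onto $D_{P^\circ}$, and
\begin{equation}\label{cayley}
(w,z)\mapsto\Bigl(\frac{w-1}{w+1},\ \Bigl(\frac2{w+1}\Bigr)^{E}z\Bigr)
\end{equation}
maps $D_{P^\circ}$ onto the ellipsoid.

(c) Homogeneity gives $W_1\subset Z_{\le2}$. The $(1,1)$ part of
$EP^\circ=P^\circ$ reads $Q(Ey,\cdot)=Q(y,\cdot)$, which gives the
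second assertion.

Let $Y'=E'(z-v)$ be an Euler field with $Q(v,v)=0$. For $y\in W_1$,
Lemma~\ref{poly}(c) gives $L_P(z;\cdot,y)=Q(\cdot,y)$ for all $z$.
Applying $\partial_v\bar\partial_y$ to $Y'P-P$, we get
$Q(E'v,y)=Q(v,y)=0$. Thus $E'v$ is $Q$-orthogonal to every $W_l$.
Now put $Y''=Y-Y'$. Since $Y''P$ is pluriharmonic,
$L_P(z;Y'',Y'')=\overline{Y''}Y''P$ is antiholomorphic. It is real,
hence constant, and its value at $0$ is $Q(E'v,E'v)=0$. So $P$ is
harmonic along the integral curves of $Y''$. By Lemma~\ref{poly}(b),
$Y''=0$, whence $v=0$.
\end{proof}

\subsection{Inversions}

\begin{proposition}\label{inversion}
Let $I:D_P\to D_{P'}$ be a biholomorphism such that
$k(I(t,0),(1/t,0))$ is bounded for $0<t<\infty$. Then
$I(w,0)=(a/w,0)$ for some $a>0$, and both $P$ and $P'$ have Euler
fields with center $0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the axis.} Put $\phi(\zeta)=I(1/\zeta,0)$.
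Lemma~\ref{julia} gives $a>0$ with $k(\phi(t),(at,0))\to0$ as
$t\to\infty$. Applied to $I^{-1}(1/\zeta,0)$, it gives $a'>0$ with
$k(\phi(s),(a's,0))\to0$ as $s\to0$. Since
$k(\phi(s),\phi(t))=\frac12|\log(t/s)|$, we have $a=a'$.

The function $g=\sigma\circ\phi-a\zeta$ satisfies
$\re g\gtrsim\wt{P'}(\phi_1)$ by \eqref{mu}, and $g(s)=o(s)$ as
$s\to0$. Harnack's inequality forces $\re g=0$. Thus $\phi_1=0$, $g=0$
and $\phi(\zeta)=(a\zeta,0)$. By symmetry it remains to find an Euler
field for $P$.

\emph{Step 2: a vector field.} Use the shear $(w-h_P(z),z)$ to identify
$D_P$ with $D=\{\re w>P^\circ(z)\}$. By Proposition~\ref{rigid}, an
automorphism $g$ of $D$ that acts on the axis $\{z=0\}$ by
$w\mapsto cw+ib$ has the form
\begin{equation}\label{linear}
g(w,z)=(cw+ib,Az),\qquad P^\circ\circ A=cP^\circ .
\end{equation}
Conjugating the imaginary translations of $D_{P'}$ by $I$ gives a flow
$S_t$ on $D$, which acts on the axis by $1/w\mapsto1/w+it$. Let $Y$ be
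its generator; then $Y(w,0)=(-iw^2,0)$. For $g$ as in \eqref{linear},
the automorphism $S_{-ct/(1+bt)}\,g^{-1}S_t\,g$ acts affinely on the
axis, so it too has the form \eqref{linear}. Differentiating at $t=0$,
\begin{equation}\label{bracket}
g^*Y-cY=(\alpha w+i\beta,Bz),\qquad 2\re BP^\circ=\alpha P^\circ,
\end{equation}
with $\alpha,\beta$ real and $B$ bounded and linear.

Take $g=(w+ib,z)$, divide by $b$, and let $b\to0$. This gives
$i\partial_wY=(2w,Ez)$, where $E$ is bounded and linear and
$\re EP^\circ=P^\circ$. Therefore
\[
Y=-i\bigl(w^2+\vartheta(z),\ wEz+\eta(z)\bigr),
\]
with $\vartheta$ and $\eta$ holomorphic on $Z$ and zero at $0$.

Next take $g=(e^{2t}w,e^{tE}z)$ in \eqref{bracket}. Here $\alpha=0$,
and with $\eta_1=d\eta(0)$ we obtain
\[
\im\bigl[(e^{-2t}e^{-tE}\eta_1e^{tE}-\eta_1)P^\circ\bigr]=0 .
\]
Since $\wt P\circ e^{tE}=e^{2t}\wt P$, \eqref{basic} gives
$\|e^{tE}\|\lesssim e^t$ and $\|e^{-tE}\|\lesssim1$ for $t\ge0$.
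Letting $t\to\infty$, we find $\im(\eta_1P^\circ)=0$.

The field $Y$ is entire and complete on $D$, so it is tangent to
$\partial D$. Put $R=\im(EP^\circ)$. Tangency at $(P^\circ(z),z)$ reads
$\im\vartheta=2P^\circ R+2\im(\eta P^\circ)$. The right side has no
pluriharmonic terms, so both sides vanish. Replacing $\eta$ by
$\eta-\eta_1$, we have $\eta=O(\|z\|^2)$ and
\begin{equation}\label{nil}
(\eta-\bar\eta)P^\circ=-2iP^\circ R
=2P^\circ(\overline EP^\circ-P^\circ).
\end{equation}

\emph{Step 3: $R=0$.} Work in the integral domain of formal series in
$z,\bar z$ whose bihomogeneous terms are continuous polynomials. Let
$\mathcal N$ be the subalgebra of series annihilated by some power of
the derivation $\eta$. It is stable under $\bar\eta$, under
$\overline E$, and under taking the component of a given degree in
$\bar z$, because these operations commute with $\eta$.

Write $P^\circ=\sum_{n\ge1}P^{[n]}$ according to the degree in
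$\bar z$. The field $\bar\eta$ raises this degree. So \eqref{nil}
expresses $\eta P^{[n]}$ through the $P^{[l]}$ with $l<n$, using only
products and the operations just listed. By induction, $P^\circ$ lies
in $\mathcal N$, and so does $R$. Both are real, so they are also
annihilated by a power of $\bar\eta$, and hence by a power of
$\Lambda=\eta-\bar\eta$.

Suppose $R\ne0$, and let $n,l$ be maximal with $\Lambda^nP^\circ\ne0$
and $\Lambda^lR\ne0$. By Leibniz's rule,
$\Lambda^{n+l}(P^\circ R)\ne0$. By \eqref{nil} this is a multiple of
$\Lambda^{n+l+1}P^\circ=0$, a contradiction. Thus $EP^\circ=P^\circ$,
and $Ez$ is an Euler field.
\end{proof}

\section{Convergence of the Scaling Sequence}

\subsection{Convergence in norm}

We now use Proposition~\ref{rigid} as a substitute for Montel's
theorem.

\begin{proposition}\label{converge}
Assume {\rm(1)} and {\rm(2)} of Theorem~\ref{main}. Suppose that there
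are points $y_i$ with $k(q,y_i)\to\infty$ and a constant $C$ such that,
for every $i$,
\begin{equation}\label{ray}
\liminf_{j\to\infty}\,[k(q,f_jq)-k(q,f_jy_i)]\ge k(q,y_i)-C .
\end{equation}
Then there are a model polynomial $P$ of degree at most $m$ and a
biholomorphism $F:\Omega\to D_P$ such that, uniformly in $y$,
\begin{equation}\label{height}
\tfrac12\log u(F(y))=\lim\nolimits_\cU\,[k(q,f_jq)-k(q,f_jy)]+O(1).
\end{equation}
\end{proposition}

\begin{proof}
Write $F_j=A_{f_jq}\circ f_j$, $Z_j=Z_{f_jq}$ and $P_j=P_{f_jq}$. By
Lemma~\ref{limit}, applied to arbitrary subsequences, the $F_j$ are
defined and uniformly bounded on each Kobayashi ball for large $j$, and
the $F_j^{-1}$ are defined on a fixed ball about $o$.
Lemma~\ref{attract} gives $\kappa(q;v)\gtrsim\|v\|$, because $q$ is
equivalent to a point of $U_1$. Hence the operators $dF_j(q)$ and their
inverses are uniformly bounded.

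Take \emph{any} two sequences of indices $j_n,l_n\to\infty$. Let
$G:D_{P_*}\to D_{P'_*}$ be the transition map induced by
$F_{l_n}F_{j_n}^{-1}$. Put $R_i=e^{2k(q,y_i)}$. By \eqref{ray} and
Lemmas~\ref{dist}(c) and~\ref{limit}(a), the points determined by $y_i$
in both limit domains satisfy the hypothesis of \eqref{near} with
$R=R_i$. So $G$ fixes infinity. Since $G(o)=o$,
Proposition~\ref{rigid} gives
\begin{equation}\label{G}
G(w,z)=(w+h(z),Az),\qquad h(0)=0 .
\end{equation}

Put $\nu_j=dF_j(q)^{-1}(1,0)\in X$. By \eqref{G},
$\lim_\cU\|\nu_{j_n}-\nu_{l_n}\|=0$. The index sequences were
arbitrary, so $\nu_j$ is a Cauchy sequence, with a limit $\nu\ne0$.
Let $Z\subset X$ be a closed hyperplane not containing $\nu$. For large
$j$, the second component of $dF_j(q)$ restricts to an isomorphism
$Z\to Z_j$, with uniform bounds on it and its inverse. Use it to
identify $Z_j$ with $Z$.

With these identifications $A$ is the identity in \eqref{G}. Hence
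$P_*^\circ=(P'_*)^\circ$ and $h=h_{P'_*}-h_{P_*}$. Let $\widehat F_j$
be $F_j$ followed by the shear $(w-h_{P_j}(z),z)$. We have shown that
\[
\lim\nolimits_\cU\|\widehat F_{j_n}(x_n)-\widehat F_{l_n}(x_n)\|=0,
\qquad
\lim\nolimits_\cU\bigl[P^\circ_{j_n}(z_n)-P^\circ_{l_n}(z_n)\bigr]=0
\]
whenever $k(q,x_n)$ and $\|z_n\|$ are bounded. Since all these
sequences are arbitrary, $\widehat F_j$ converges uniformly on
Kobayashi balls to a holomorphic map $\widehat F$, and $P_j^\circ$
converges uniformly on bounded sets.

The pointwise limit $P=\lim_\cU P_j$ is a model polynomial on $Z$, and
$P^\circ=\lim P_j^\circ$. By Lemma~\ref{limit}(a), $\widehat F$ maps
$\Omega$ into $D=\{\re w>P^\circ(z)\}$.

We finish with an inverse function argument, as in [KM1]. Let $b\in D$.
By Lemma~\ref{limit}(b), for almost all $j$ the map $\widehat F_j^{-1}$
sends a fixed ball $B(b,2r)$ into a fixed Kobayashi ball. So
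$\widehat F\widehat F_j^{-1}$ tends to the identity uniformly there.
For suitable large $j$ it maps $B(b,r)$ biholomorphically onto a
neighborhood of $b$. Thus $\widehat F$ has a holomorphic right inverse
near $b$. If $\widehat F(y)=\widehat F(y')=b$, then
$\widehat F_j(y)$ and $\widehat F_j(y')$ lie in $B(b,r)$ for large $j$,
so $y=y'$. Hence $\widehat F:\Omega\to D$ is biholomorphic.

Let $F$ be $\widehat F$ followed by $(w+h_P(z),z)$. Then
$u(F(y))=\lim_\cU\delta(f_jy)/\delta(f_jq)$, which gives \eqref{height}.
\end{proof}

\subsection{A point of finite type at infinity}

The next result replaces the boundary regularity argument of the
finite-dimensional theory.

\begin{proposition}\label{infinity}
Let $F:\Omega\to D_P$ be a biholomorphism onto a model domain, and let
$p\in\partial\Omega$ be a convex point of finite type. If
$u(F(y_n))\to\infty$ for some sequence $y_n\to p$, then $P$ has an
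Euler field.
\end{proposition}

\begin{proof}
\emph{Step 1: heights.} Put $q=F^{-1}(o)$ and $q_R=F^{-1}(R,0)$. By
\eqref{busemann},
\begin{equation}\label{bus2}
\tfrac12\log u(F(y))=\lim_{R\to\infty}[k(q,q_R)-k(y,q_R)] .
\end{equation}
If $q_R$ avoided a neighborhood of $p$ for arbitrarily large $R$, then
Lemma~\ref{dist}(d) would give $u(F(y_n))\to0$. So $q_R\to p$. We claim
that
\begin{equation}\label{st}
u(F(x_{s,t}))\asymp t/(s+t)^2\qquad\text{for small $s,t$ with }t\ge s^2 .
\end{equation}
The lower bound follows from \eqref{bus2} and Lemma~\ref{dist}(b),(c).
For $t\ge s$ the upper bound follows from
$u(F(y))\le e^{2k(q,y)}$.

Let $t<s$, let $R$ be large, and consider a path from $x_{s,t}$ to
$q_R$. Suppose first that it stays in a fixed, sufficiently small ball
about $p$. It contains a point $y$ with $\im w=s/2$. For
$\xi=\pi x_{s,t}$ and for $\xi=\pi q_R$, the space $T_\xi$ is a graph
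of slope $O(s)$ over $T_p$. So in both cases $y=\xi+\omega e+v$ with
$v\in T_\xi$ and $|\omega|\ge s/4$. By Lemmas~\ref{support}
and~\ref{dist}(a), the path has length at least
\[
\tfrac12\log(s/t)+\tfrac12\log(s/\delta(q_R))-C .
\]
If the path leaves that ball, Lemma~\ref{dist}(a), applied at both
ends, gives the same bound. Now \eqref{bus2} yields \eqref{st}.

\emph{Step 2: normal limits.} By \eqref{st}, \eqref{growth} and
Lemma~\ref{dist}(c), the point $F(x_{0,t})$ satisfies the hypothesis of
\eqref{near} with $R=1/t$. Hence, for any $t_j\to0$, $F$ induces a
transition map from the limit at $(x_{0,t_j})$ to the limit at
$((1/t_j,0))$. The same estimates pass to the limit, so this map
satisfies the hypothesis of Proposition~\ref{inversion}. We conclude:
\begin{itemize}
\item[(i)] this transition map preserves the axis;
\item[(ii)] for any $r_j\to\infty$, the limit polynomial of $D_P$ at
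$((r_j,0))$ has an Euler field with center $0$;
\item[(iii)] for $s_j^2\le t_j\to0$, the limit polynomial of $\Omega$
at $(x_{s_j,t_j})$ has an Euler field with center $0$.
\end{itemize}
For (iii) we have used Lemma~\ref{tangential}.

\emph{Step 3: the quadratic directions.} Put $|z|_Q=Q(z,z)^{1/2}$. On
$Z_{\le2}$ we have $|z|_Q^2=\wt P(z)$, so this subspace is a Hilbert
space under $Q$. Hence $Z=Z_{\le2}\oplus Z^\perp$, with the
orthogonal complement taken for $Q$. Write $z^\perp$ for the second
component of $z$. By Lemma~\ref{poly}(c), $P(z+v)-P(z)-P(v)$ is real
bilinear in $(z,v)\in Z\times Z_{\le2}$. It follows that
\begin{equation}\label{split}
P^z=P^{z^\perp},\qquad\wt P(z^\perp)\le\wt P(z).
\end{equation}
We claim that
\begin{equation}\label{small}
\sup\{|z|_Q^2/r:\ z\in Z^\perp,\ \wt P(z)\le r\}\to0
\qquad(r\to\infty).
\end{equation}

The sets $B_r=\{z:\wt P(\sqrt r\,z)\le r\}$ are closed, bounded, convex
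and circled. By Lemma~\ref{one} and \eqref{basic} there is $C_1\ge1$
such that $|z|_Q\le C_1$ on $B_r$ and $B_{r'}\subset C_1B_r$ for
$r'\ge r$. Fix a small $\theta>0$. For all sufficiently large $r$:
\begin{itemize}
\item[$(*)$] if $z\in KB_r$, $K>0$, then there is
$y\in(|z|_Q+K\theta^2)B_{2r}$ with $|z-y|_Q\le K\theta^2$.
\end{itemize}
Indeed, suppose that this fails for $K=1$, $r_j\to\infty$ and
$z_j\in B_{r_j}$. Let $P_*$ be the limit polynomial in (ii), let $Q_*$
be its Levi form at $0$, and let $z_*$ be the class of
$(\sqrt{r_j}\,z_j)$. Represent the $W_1$ component $y_*$ of $z_*$ by
$(\sqrt{r_j}\,y_j)$. By Lemma~\ref{euler}(c), $|z_*-y_*|_{Q_*}=0$ and
$\wt P_*(ty_*)=t^2|z_*|_{Q_*}^2$. So $y_j$ satisfies $(*)$ for almost
all $j$, a contradiction.

Fix a large $r_0$ and put $M=C_1+1$. We show by induction, for
$r=2^nr_0$, that every $x\in B_{r_0}$ is within $Q$-distance $\theta$
of $MB_r$. This is trivial for $r=r_0$. Assume it for $r$, and choose
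$y_1\in MB_r$ with $|x-y_1|_Q\le\theta$. Apply $(*)$ at $r_0$ to
$x-y_1\in(1+MC_1)B_{r_0}$. We obtain $x'\in2C_1\theta B_{r_0}$ with
$|x-y_1-x'|_Q=O(\theta^2)$; here and below the implied constants
depend only on $C_1$. The induction hypothesis, applied to
$x'/(2C_1\theta)$, gives $y_2\in MB_r$ with
$|x'-y_2|_Q=O(\theta^2)$. Finally, apply $(*)$ at $r$ to
$y_1+y_2\in2MB_r$. We get $y\in(C_1+O(\theta^2))B_{2r}$ with
$|x-y|_Q=O(\theta^2)$. For small $\theta$ this completes the induction.

Since $Z$ is reflexive, these approximations of $x$ have a weak cluster
point $y$, with $|x-y|_Q\le\theta$. It lies in $MC_1B_r$ for every $r$,
so $y\in Z_{\le2}$. If $x\in Z^\perp$, it follows that
$|x|_Q\le\theta$. This proves \eqref{small}.

\emph{Step 4: locating a center.} For $s^2\le t\le s$, let $z$ be the
second component of $F(x_{s,t})$ and put
\[
r=u(F(x_{s,t}))\asymp t/s^2,\qquad \mu(s,t)=\wt P(z^\perp)/r .
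\]
If $s_j\to0$ and $t_j/s_j\to\tau>0$, then $\mu(s_j,t_j)\to0$. Indeed,
in the limit at $(x_{0,s_j})$ the points $x_{s_j,t_j}$ represent
$(\tau+i,0)$, which lies on the axis; now use (i) and \eqref{split}.

Fix $s_j\to0$. In particular $\mu(s_j,s_j)<1$ for large $j$. Choose
$t_j\in[s_j^2,s_j]$ with $\mu(s_j,t_j)=1$ if possible. Otherwise take
$t_j=s_j^2$; then $\mu(s_j,t_j)<1$ by continuity. In either case
$t_j/s_j\to0$. Let $z_j,r_j$ be the corresponding values of $z,r$.
Passing to a subsequence, assume that $r_j$ has a limit in
$(0,\infty]$.

Consider the transition map $G$ induced by $F$ from the limit at
$(x_{s_j,t_j})$ to the limit at $(F(x_{s_j,t_j}))$. It fixes $o$, and
\eqref{st} gives $u(G(t,0))\asymp t$ for $t\ge1$. By (iii) and
Proposition~\ref{rigid}, the target polynomial has an Euler field with
center $0$. By \eqref{split}, that polynomial is the limit of
$P^{z_j^\perp}/r_j$.

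Let $P_*$ on $Z_*$ be the limit polynomial at $((r_j,0))$. Since
$\wt P(z_j^\perp)\le r_j$, the sequence $(z_j^\perp)$ represents a
point $v\in Z_*$. By \eqref{engulf} the norms used in the two limits
are uniformly equivalent, and the target polynomial is $P_*^v$. Thus
$P_*$ has an Euler field $Y_*$ with center $v$.

Suppose $r_j\to\infty$. Then $t_j\ne s_j^2$ for large $j$, so
$\wt P_*(v)=1$. On the other hand, $Q_*(v,v)=0$ by \eqref{small}. This
contradicts (ii) and Lemma~\ref{euler}(c).

So $r_j$ has a finite positive limit. Then $Z_*$ is the ultrapower of
$Z$ with an equivalent norm, and $P_*$ is a positive multiple of
$(v_j)\mapsto\lim_\cU P(v_j)$. Regard $Z$ as the constant sequences.
By reflexivity, the weak limit along $\cU$ defines a bounded projection
$J:Z_*\to Z$. For $z\in Z$ the functional $\partial P_*(z)$ factors
through $J$. Hence $J\circ Y_*|_Z$ is an Euler field of $P$.
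\end{proof}

\subsection{Proof of the Main Theorem}

For the converse, the automorphism $(aw,Az)$ of $D_P$ has the orbit
$(a^n,0)\to0$, and \eqref{type} holds at $0$ because $\{\wt P\le1\}$ is
bounded.

Now assume (1) and (2). Passing to a subsequence, we have one of two
cases. Write $|g|=k(q,gq)=k(q,g^{-1}q)$ for $g\in\Aut(\Omega)$, and note
that $|f_j|\to\infty$.

\smallskip
\emph{Case 1: $f_j^{-1}q\to p$.} By Lemma~\ref{dist}(b),(c), the points
$y_i=x_{0,1/i}$ satisfy \eqref{ray}, since
$k(q,f_jy_i)=k(f_j^{-1}q,y_i)$. Proposition~\ref{converge} gives
$F:\Omega\to D_P$, and $u(F(y_i))\to\infty$ by \eqref{height}. By
Proposition~\ref{infinity} and Lemma~\ref{euler}, we may replace $P$ by
a balanced model polynomial, which is self-similar.

\smallskip
\emph{Case 2: the points $f_j^{-1}q$ avoid a neighborhood of $p$.} By
Lemma~\ref{dist}(d) there is a small ball $V_1$ about $p$, not
containing $q$, such that
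\[
k(q,f_jy)=k(f_j^{-1}q,y)\ge k(q,y)+|f_j|-C\qquad(y\in\Omega\cap V_1).
\]
Let $V_2$ be the concentric ball of half the radius. If $j$ is large,
$y\in\Omega\cap V_1$ and $f_jy\notin V_2$, then Lemma~\ref{dist}(d)
also gives
\[
k(q,y)=k(f_jq,f_jy)\ge|f_j|+k(q,f_jy)-C'\ge k(q,y)+2|f_j|-C-C',
\]
which is impossible. So for a large $j$ the automorphism $f=f_j$
satisfies
\begin{equation}\label{contract}
fq\in V_2,\qquad fy\in V_2\ \text{ and }\ k(q,fy)\ge k(q,y)+1
\quad(y\in\Omega\cap V_1).
\end{equation}
Thus $\delta(f^nq)\lesssim e^{-2n}$. The distance $k(f^nq,f^{n+1}q)$ is
constant, so Lemma~\ref{dist}(a) gives
$\|f^{n+1}q-f^nq\|^m\lesssim e^{-2n}$. Hence $f^nq$ converges to a
point $p'\in\partial\Omega\cap V_1$, again a convex point of type at
most $m$.

The points $y_i=f^{-i}q$ lie outside $V_1$, by \eqref{contract} and
because $q\notin V_1$. Lemma~\ref{dist}(d) at $p'$ gives, for each $i$
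and all large $j$,
\[
|f^j|=k(f^{j-i}q,f^{-i}q)\ge|f^{j-i}|+|f^i|-C .
\]
This is \eqref{ray} for the sequence $f^j$. We obtain
$F:\Omega\to D_P$ from Proposition~\ref{converge}. For each $y$ we have
$f^jy\to p'$, by Lemma~\ref{dist}(a). So \eqref{height} and
\eqref{contract} show that, for $N$ large, $g=Ff^NF^{-1}$ satisfies
$cu\le u\circ g\le u/2$ with $c>0$. By Proposition~\ref{rigid},
\[
g(w,z)=(aw+h(z),\Phi(z)),\qquad\Phi(z)=Az+b,\qquad0<a<1 .
\]

We claim that $\Phi$ has a fixed point. Put $z_n=\Phi^n(0)$,
$v_n=z_{n+1}-z_n=A^nb$ and $t_n=a^{-n/m}$. Circular means ignore
pluriharmonic terms, so
$\wt{P^{z_n}}(t_nv_n)=a^n\wt P(t_nb)\le C$. Let $M=1+\wt P$. By
\eqref{engulf},
\[
M(t_nv_n)\lesssim M(z_n),\qquad M(z_n+t_nv_n)\lesssim M(z_n).
\]
Convexity gives $M(z_{n+1})\le(1+C/t_n)M(z_n)$. As $\sum1/t_n<\infty$,
the sequence $M(z_n)$ is bounded, and hence so is $t_nv_n$. Therefore
$z_n$ converges, which proves the claim.

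Recentering $P$ at the fixed point, we have
$P^\circ\circ A=aP^\circ$. The model polynomials $a^{-n}P\circ A^n$ all
have the same non-pluriharmonic part $P^\circ$, so they are bounded by
$C\wt P$. Let $P_\infty$ be the pointwise limit along $\cU$ of their
Ces\`aro means. It is a model polynomial with
$P_\infty\circ A=aP_\infty$ and $P_\infty^\circ=P^\circ$. A shear maps
$D_P$ onto $D_{P_\infty}$, and the proof is complete. \qed

\subsection{The global results}

\begin{lemma}\label{horo}
Let $\Omega$ be convex and $F:\Omega\to D_P$ biholomorphic. If
$\|F^{-1}(R,0)\|$ does not tend to infinity as $R\to\infty$, then there
are $p\in\partial\Omega$ and $y_n\to p$ with $u(F(y_n))\to\infty$.
\end{lemma}

\begin{proof}
Kobayashi balls in a convex domain are convex. By \eqref{busemann}, so
are the sets $\{u\circ F\ge R\}$. The ambient space is isomorphic to
$\CC\times Z$, hence reflexive. So some bounded sequence
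$F^{-1}(R_n,0)$ with $R_n\to\infty$ has a weak cluster point $p$. By
Mazur's theorem, suitable convex combinations $y_n$ of its tails
converge to $p$ in norm. Then $u(F(y_n))\to\infty$, and therefore
$p\notin\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Theorem~\ref{main} gives a biholomorphism $F:\Omega\to D_P$.
Lemma~\ref{horo} and Proposition~\ref{infinity} show that $P$ has an
Euler field. Now apply Lemma~\ref{euler}(b).

Conversely, let $P$ be balanced. Then $H_P=0$, so $P\gtrsim\wt P$ and
the ellipsoid is bounded. The function $|w|^2+P(z)$ is a model
polynomial, and so are its recenterings; this gives \eqref{type} at
every boundary point. Under \eqref{cayley}, the dilations of $D_P$
yield an orbit accumulating at $(1,0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform}]
Convexity and boundedness give a positive lower bound for $\|d\rho\|$
on $\partial\Omega$. They also show that the points at distance at
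least $\epsilon$ from $\partial\Omega$ form a Kobayashi bounded set,
for each $\epsilon>0$. So the radii and constants in Section~4 can be
chosen independently of $p$. By Lemma~\ref{dist}(d), for each
$\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{visible}
\|x-y\|\ge\epsilon\ \Longrightarrow\
k(x,y)\ge k(x,q)+k(q,y)-C_\epsilon .
\end{equation}

Suppose that $f_jq$ approaches the boundary, so that $|f_j|\to\infty$.
By Theorem~\ref{global} it suffices to find an orbit sequence that
converges to a boundary point. If $f_jq$ has no convergent subsequence,
we may assume that these points are $2\epsilon$-separated for some
$\epsilon>0$. Given $g_n\in\Aut(\Omega)$, there are then arbitrarily
large $j$ with $\|f_jq-g_n^{-1}q\|\ge\epsilon$. For such $j$ put
$g_{n+1}=g_nf_j$. By \eqref{visible},
\[
|g_{n+1}|\ge|g_n|+|f_j|-C_\epsilon,\qquad k(g_nq,g_{n+1}q)=|f_j| .
\]
We can thus arrange that $2|g_n|>n+C_\epsilon+C_{2^{-n}}$ for all $n$.
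Then \eqref{visible} forces $\|g_{n+1}q-g_nq\|<2^{-n}$. So $g_nq$
converges, and its limit is on the boundary.
\end{proof}

\section{Concluding Remarks}

Call a model polynomial \emph{weighted homogeneous} if its space is a
finite direct sum of closed subspaces and
$P(\sum t^{\mu_l}z_l)=tP(\sum z_l)$ for all $t>0$, with weights
$\mu_l>0$. In Theorem~\ref{main}, self-similarity cannot be
strengthened to this property.

\begin{example}\label{ex:shift}
For sequences $z=(z_j)_{j\in\mathbb Z}$, put $Q_1(z)=\sum4^j|z_j|^2$
and $Q_2(z)=\sum2^j|z_j|^2$. Let $Z$ be the separable Hilbert space with
$\|z\|^2=Q_1+Q_2$, and let
\[
P=Q_1+Q_2^2 .
\]
This is a model polynomial, and the shift $(Az)_j=z_{j+1}$ satisfies
$P\circ A=P/4$. We claim that $D_P$ is not biholomorphic to $D_{P'}$
for any weighted homogeneous model polynomial $P'$.

Every non-zero vector has degree four for $P$, and the Levi form of $P$
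is everywhere positive definite. A weighted homogeneous model
polynomial with the first property is a homogeneous quartic, so its
Levi form vanishes at the origin. Hence $P$ has no Euler field, by
Lemma~\ref{euler}(b). Likewise, by Proposition~\ref{rigid}, a
biholomorphism $F:D_{P'}\to D_P$ cannot fix infinity.

Suppose that $F$ exists. By Lemma~\ref{horo} and
Proposition~\ref{infinity}, $q_R=F^{-1}(R,0)$ tends to infinity in
norm. Apply Lemma~\ref{dist}(d) at $0\in\partial D_{P'}$, with base
point $o$, and transport the inequality by the dilations of $D_{P'}$.
For large $t$, and then large $R$, we get
\[
k(o,q_R)\ge\tfrac12\log t+k((t,0),q_R)-C .
\]
By \eqref{busemann}, $u(F(t,0))\gtrsim t$. So $F$ fixes infinity, a
contradiction.
\end{example}

In particular, this domain is not biholomorphic to the ball, although
its Levi form is positive definite at every boundary point. Thus, in
the theorem of [KM1], the uniform lower bound on the Levi form cannot
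be weakened to positivity.

Finite type cannot be dropped from Theorems~\ref{main}
and~\ref{global}. The domain $\{|w|^2+\sum_{l\ge1}|z_l|^{2l}<1\}$ in
$\CC\times c_0$ is bounded and convex, with real analytic boundary. Its
automorphisms
\[
w\mapsto\frac{w+a}{1+aw},\qquad
z_l\mapsto\Bigl(\frac{\sqrt{1-a^2}}{1+aw}\Bigr)^{1/l}z_l
\qquad(0<a<1)
\]
give an orbit accumulating at $(1,0)$, where each complex line has
finite order of contact with the boundary. By Lemma~\ref{poly}(a) it is
not biholomorphic to any model domain, since $c_0$ is not reflexive.

We do not know whether a smoothly bounded convex example of this kind
exists in Hilbert space. Nor have we treated pseudoconvex points that
cannot be made convex by a holomorphic change of coordinates.

\end{document}
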